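\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\N}{N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting zeros with the hyperbolic secant]{Counting zeros of Dedekind zeta functions\\ with the hyperbolic secant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field with degree $n_K$, absolute discriminant $d_K$ and $r_1$ real places, and let $N_K(T)$ count the non-trivial zeros of its Dedekind zeta function up to height $T$. We give a short proof that, for $T\ge1$,
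\[
\Big|N_K(T)-\frac T\pi\log\Big(d_K\Big(\frac T{2\pi e}\Big)^{n_K}\Big)+\frac{r_1}4\Big|
\le 0.22737\log\Big(\frac{d_K(T+2)^{n_K}}{(2\pi)^{n_K}}\Big)+9n_K+3 .
\]
This contains the main theorem of Hasanalizade, Shen, and Wong. The proof inserts one pair of elementary functions into the explicit formula and needs no machine computation. It also allows any leading constant greater than $1/(2\pi)=0.1591\ldots$, with a larger coefficient of $n_K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with $r_1$ real and $r_2$ complex places, degree $n_K=r_1+2r_2$, and absolute discriminant $d_K$. Its Dedekind zeta function $\zeta_K(s)$ is the meromorphic continuation of the series $\sum_{\mathfrak a}\N(\mathfrak a)^{-s}$, in which $\mathfrak a$ runs through the non-zero ideals of the ring of integers. We are concerned with the counting function
\[
N_K(T)=\#\{\rho=\beta+i\gamma:\ \zeta_K(\rho)=0,\ 0<\beta<1,\ |\gamma|\le T\}.
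\]
Here and below, zeros are taken with multiplicity. Explicit forms of the prime ideal theorem and of the Chebotarev density theorem rely on estimates of the shape
\begin{equation}\label{D-shape}
\Big|N_K(T)-\frac T\pi\log\Big(d_K\Big(\frac T{2\pi e}\Big)^{n_K}\Big)\Big|
\le D_1(\log d_K+n_K\log T)+D_2n_K+D_3\qquad(T\ge1).
\end{equation}

Kadiri and Ng \cite{KN} and Trudgian \cite{Tr} approached \eqref{D-shape} by Backlund's method. Hasanalizade, Shen, and Wong \cite[Theorem 1.1]{HSW}, building on work of Bennett, Martin, O'Bryant, and Rechnitzer \cite{BMOR}, corrected and sharpened Trudgian's result. They proved that for $T\ge1$,
\begin{equation}\label{C-shape}
\Big|N_K(T)-\frac T\pi\log\Big(d_K\Big(\frac T{2\pi e}\Big)^{n_K}\Big)+\frac{r_1}4\Big|
\le C_1\log\Big(\frac{d_K(T+2)^{n_K}}{(2\pi)^{n_K}}\Big)+C_2n_K+C_3
\end{equation}
with $(C_1,C_2,C_3)=(0.22737,\,23.02528,\,4.51954)$. Their argument combines Jensen's formula, Backlund's trick, convexity bounds, fine estimates for the gamma function, and a numerical computation with three parameters.

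Amberger \cite{Am} later found a more direct route, inspired by Turing's method, and Bellotti and Wong \cite{BW} refined it. Either of their results implies that of \cite{HSW}. In this approach the contribution of each zero is bounded by a harmonic function whose sum over the zeros can be evaluated in $\Re s>1$. The bound involves four (in \cite{BW}, five) numerically chosen parameters, and in \cite{Am} it is certified by computer.

The aim of this article is to give a simpler proof, each step of which can be checked by hand. It leads to the following statement.

\begin{theorem}\label{main-thm}
Let $0<\eta<\frac12$ and $\delta=\frac12+\eta$. Then \eqref{C-shape} holds for every number field $K$ and every $T\ge1$, with
\[
C_1=\frac\delta\pi,\qquad
C_2=1+3\delta^2+\frac4\pi\Big(\log\Big(1+\frac1\eta\Big)+\frac\delta\eta\Big),\qquad
C_3=3.
\]
\end{theorem}

The choices $\eta=\frac3{14}$ and $\eta=\frac1{20}$ give two numerical forms, the first of which contains \cite[Theorem 1.1]{HSW}.

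\begin{corollary}\label{main-coro}
For every number field $K$ and every $T\ge1$, the estimate \eqref{C-shape} holds with
\[
(C_1,C_2,C_3)=(0.22737,\,9,\,3)\qquad\text{and with}\qquad(C_1,C_2,C_3)=(0.176,\,20,\,3).
\]
\end{corollary}

Since $T+2\le2\pi T$ and $r_1\le n_K$, we may take $(D_1,D_2,D_3)=(C_1,C_2+\frac14,C_3)$ in \eqref{D-shape}. Table \ref{table1} compares the outcome with earlier work. The leading constant can be made smaller than before, but the other two have not been optimised. The bounds of \cite{Am,BW}, and the supplementary triples with larger $C_1$ in \cite[Table 2]{HSW}, remain better in some ranges.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $D_1$ & $D_2$ & $D_3$\\
\hline
Kadiri and Ng \cite{KN} & 0.506 & 16.950 & 7.663\\
Hasanalizade, Shen, and Wong \cite{HSW} & 0.228 & 23.108 & 4.520\\
Amberger \cite{Am} & 0.194 & 7.806 & 1.808\\
Bellotti and Wong \cite{BW} & 0.1892 & 9.484 & 2.007\\
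\hline
Corollary \ref{main-coro}, first triple & 0.228 & 9.25 & 3\\
Corollary \ref{main-coro}, second triple & 0.176 & 20.25 & 3\\
\hline
\end{tabular}
\medskip
\caption{Constants for which \eqref{D-shape} holds}\label{table1}
\end{table}

We prove Theorem \ref{main-thm} by placing the indicator function of $[-T,T]$ between two test functions and applying Weil's explicit formula \cite{We}. Under the Riemann hypothesis, this is the method of Goldston and Gonek \cite{GG} and of Carneiro, Chandee, and Milinovich \cite{CCM}, who use the Beurling--Selberg functions. Our test functions have the same form as those: a smoothed indicator function, plus or minus a bump at each endpoint. To obtain an unconditional result we need inequalities valid across the whole critical strip, as in \cite{Am}, which is the closest earlier work. We therefore smooth with the hyperbolic secant, whose positivity in a strip is familiar from the discriminant bounds of Odlyzko and Poitou (see \cite{Od,Po}).

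The new point is Lemma \ref{tail}: on every horizontal line of the strip, the real part of this kernel bounds its own tail. This follows from Jordan's inequality $\sin\varphi\ge2\varphi/\pi$, and it replaces both the Jensen--Backlund argument of \cite{HSW} and the computer-certified inequality of \cite{Am}. The only facts we quote are the classical analytic properties of $\zeta_K$ and $\Gamma$ stated in Section \ref{sec-main} and the Fourier transform \eqref{k-hat}. In particular, we make no use of recently announced proofs of the Riemann hypothesis for $\zeta_K$, such as \cite{ERH}.

\section{The explicit formula and the gamma factor}\label{sec-main}

\subsection{The explicit formula}

Put
\[
G(s)=\Big(\frac{d_K}{\pi^{n_K}}\Big)^{s/2}\Gamma\Big(\frac s2\Big)^{r_1+r_2}\Gamma\Big(\frac{s+1}2\Big)^{r_2},
\qquad
\xi_K(s)=s(s-1)G(s)\zeta_K(s).
\]
It is classical (see \cite[Chapter 5]{IK}) that $\xi_K$ is entire of order one, that $\xi_K(s)=\xi_K(1-s)$, and that the zeros of $\xi_K$ are exactly the zeros $\rho$ of $\zeta_K$ with $0<\beta<1$. By Hadamard's theorem, $\sum_\rho|\rho|^{-2}<\infty$ and, for some constant $B$,
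\begin{equation}\label{hadamard}
F(s):=\frac{G'}G(s)+\frac{\zeta_K'}{\zeta_K}(s)
=B-\frac1s-\frac1{s-1}+\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big).
\end{equation}
The functional equation gives $F(1-s)=-F(s)$. For $\Re s>1$, the Euler product gives
\begin{equation}\label{euler}
-\frac{\zeta_K'}{\zeta_K}(s)=\sum_{m\ge2}\frac{\Lambda_K(m)}{m^s},
\qquad 0\le\Lambda_K(m)\le n_K\Lambda(m),
\end{equation}
where $\Lambda$ is the von Mangoldt function. The upper bound holds because the residue degrees of the primes above a rational prime add up to at most $n_K$.

Let $a_1,\dots,a_{n_K}$ consist of $r_1+r_2$ copies of $\frac14$ and $r_2$ copies of $\frac34$. The main term will come from the odd function
\begin{equation}\label{def-theta}
\theta(t)=\frac2\pi\Im\log G\Big(\frac12+it\Big)
=\frac t\pi\log\frac{d_K}{\pi^{n_K}}+\frac2\pi\sum_{j=1}^{n_K}\Im\log\Gamma\Big(a_j+\frac{it}2\Big),
\end{equation}
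where the logarithms are holomorphic in the right half-plane and real on the positive axis. We write $\widehat h(x)=\int_\R h(t)e^{-ixt}\,dt$ and $\rho=\frac12+iz_\rho$, so that $\Re z_\rho=\gamma$ and $|\Im z_\rho|<\frac12$. We need only an easy case of Weil's formula, and we include the standard proof.

\begin{proposition}[Explicit formula]\label{explicit}
Let $b>\frac12$, and let $h$ be even, holomorphic and $O(e^{-|z|})$ in the strip $|\Im z|\le b$. Then
\begin{equation}\label{EF}
\sum_\rho h(z_\rho)=\frac12\int_\R h(t)\theta'(t)\,dt+2h\Big(\frac i2\Big)
-\frac1\pi\sum_{m\ge2}\frac{\Lambda_K(m)}{\sqrt m}\,\widehat h(\log m).
\end{equation}
\end{proposition}

\begin{proof}
Define $H(\frac12+iz)=h(z)$, so that $H(1-s)=H(s)$. On the lines $\Re s=\frac12\pm b$, both $|s|$ and $|s-\rho|$ are at least $b-\frac12$. Hence $|\rho|\le|s|+|s-\rho|\ll|s||s-\rho|$, and the general term of the series in \eqref{hadamard} is $O(|s|^2|\rho|^{-2})$. We may therefore integrate \eqref{hadamard} against $H$ term by term, up the right line and down the left one. The two lines contribute equally because $F(1-s)=-F(s)$, so the residue theorem gives
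\[
\sum_\rho H(\rho)-H(0)-H(1)=\frac1{\pi i}\int_{\Re s=\frac12+b}H(s)\Big(\frac{G'}G(s)-\sum_{m\ge2}\frac{\Lambda_K(m)}{m^s}\Big)\,ds .
\]
Integrate the right side term by term and move each integral to $\Re s=\frac12$, noting that $G'/G$ is holomorphic and $O(|s|)$ for $\Re s\ge\frac12$. The real part of $(G'/G)(\frac12+it)$ is $\frac\pi2\theta'(t)$, and its imaginary part is odd in $t$. As $H(0)=H(1)=h(i/2)$, we obtain \eqref{EF}.
\end{proof}

\subsection{Estimating the gamma factor}

For $t>0$, set
\[
M(t)=\frac t\pi\log\Big(d_K\Big(\frac t{2\pi e}\Big)^{n_K}\Big)-\frac{r_1}4,
\]
so that the left side of \eqref{C-shape} is $|N_K(T)-M(T)|$. Two crude bounds for $\theta$ will suffice.

\begin{lemma}\label{gamma}
We have $|\theta''(t)|\le3n_K$ for $t\in\R$, and $|\theta(t)-M(t)|\le n_K$ for $t>0$.
\end{lemma}

\begin{proof}
For $\Re w\ge\frac14$, the series $(\log\Gamma)''(w)=\sum_{m\ge0}(w+m)^{-2}$ has modulus at most $16+\pi^2/6<18$. Thus $|\theta''|\le18n_K/(2\pi)<3n_K$.

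For the second bound we use Binet's formula \cite[\S12.31]{WW}: for $\Re w>0$,
\[
\log\Gamma(w)=\Big(w-\frac12\Big)\log w-w+\frac12\log2\pi+\mu(w),\qquad
\mu(w)=\int_0^\infty\Big(\frac12-\frac1x+\frac1{e^x-1}\Big)\frac{e^{-wx}}x\,dx .
\]
The bracket in the integral equals $\sum_{m\ge1}2x/(x^2+4\pi^2m^2)$, which lies between $0$ and $x/12$. So $|\mu(w)|\le1/(12\Re w)$. For $w=a+iy$ with $a\in\{\frac14,\frac34\}$ and $y=t/2>0$, we have
\[
\Im\log\Gamma(w)-y\log\frac ye-\frac\pi2\Big(a-\frac12\Big)
=y\log\frac{|w|}y-\Big(a-\frac12\Big)\Big(\frac\pi2-\arg w\Big)+\Im\mu(w).
\]
Since $1\le|w|/y\le1+a/y$, the right side has modulus at most $\frac34+\frac\pi8+\frac13<\frac\pi2$. Insert this into \eqref{def-theta} and use $\sum_j(a_j-\frac12)=-r_1/4$.
\end{proof}

\section{The hyperbolic secant and Jordan's inequality}\label{sec-sech}

\subsection{Introducing the test functions $h_\pm$}

From now on, $T\ge1$ and $\delta=\frac12+\eta\in(\frac12,1)$ are fixed. For $|\Im z|<\delta$, define
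\[
k(z)=\frac1{2\delta\cosh(\pi z/(2\delta))},\qquad
h_\pm(z)=\int_{-T}^Tk(z+u)\,du\pm\delta\big(k(z-T)+k(z+T)\big).
\]
The functions $h_\pm$ satisfy the hypotheses of Proposition \ref{explicit} for any $b\in(\frac12,\delta)$. The classical transform
\begin{equation}\label{k-hat}
\widehat k(x)=\frac1{\cosh\delta x}=1-\frac{\delta^2x^2}2+\cdots
\end{equation}
shows that $k$ is a probability density on $\R$ with mean $0$ and variance $\delta^2$, and that
\begin{equation}\label{h-hat}
\widehat h_\pm(x)=\frac2{\cosh\delta x}\Big(\frac{\sin Tx}x\pm\delta\cos Tx\Big).
\end{equation}

\subsection{Applying Jordan's inequality}

The next lemma is the key step.

\begin{lemma}\label{tail}
Let $-\delta<v<\delta$. Then $k_v(t):=\Re k(t+iv)$ is an even probability density on $\R$, and
\[
\int_t^\infty k_v(u)\,du\le\delta\,k_v(t)\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Put $x=\pi t/(2\delta)$, $y=\pi v/(2\delta)$ and $c=\cos y\in(0,1]$. The number $\cosh(x+iy)$ has real part $c\cosh x$ and squared modulus $\sinh^2x+c^2$. Hence
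\[
k_v(t)=\frac1{2\delta}\cdot\frac{c\cosh x}{\sinh^2x+c^2}
=\frac1\pi\,\frac d{dt}\arctan\Big(\frac{\sinh x}c\Big).
\]
So $k_v$ is positive and even, with integral $1$. For $t\ge0$, the angle $\varphi=\frac\pi2-\arctan(c^{-1}\sinh x)$ lies in $(0,\frac\pi2]$. By Jordan's inequality and the bound $\sinh^2x+c^2\le\cosh^2x$,
\[
\int_t^\infty k_v(u)\,du=\frac\varphi\pi\le\frac{\sin\varphi}2
=\frac c{2\sqrt{\sinh^2x+c^2}}\le\frac{c\cosh x}{2(\sinh^2x+c^2)}=\delta\,k_v(t).\qedhere
\]
\end{proof}

\begin{proposition}\label{sandwich}
We have
\[
\Re\sum_\rho h_-(z_\rho)\le N_K(T)\le\Re\sum_\rho h_+(z_\rho).
\]
\end{proposition}

\begin{proof}
For $z=t+iv$ with $|v|<\delta$, we have
\begin{equation}\label{IE}
\Re h_\pm(z)=I\pm E,\qquad
I=\int_{t-T}^{t+T}k_v(u)\,du\in[0,1],\qquad
E=\delta\big(k_v(t-T)+k_v(t+T)\big).
\end{equation}
Lemma \ref{tail} gives
\begin{align*}
1-I&=\int_{T-t}^\infty k_v(u)\,du+\int_{T+t}^\infty k_v(u)\,du\le E&&\text{if }|t|\le T,\\
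I&\le\int_{|t|-T}^\infty k_v(u)\,du\le E&&\text{if }|t|>T.
\end{align*}
In both cases $\Re h_-(z)\le\mathbf 1_{[-T,T]}(t)\le\Re h_+(z)$. Now take $z=z_\rho$ and sum over $\rho$.
\end{proof}

Note that zeros of height exactly $T$ need no separate treatment.

\subsection{Bounding the three terms}

It remains to estimate the right side of \eqref{EF} for $h=h_\pm$.

\begin{lemma}\label{three}
For either sign,
\begin{align}
\Big|\frac12\int_\R h_\pm(t)\theta'(t)\,dt-M(T\pm\delta)\Big|&\le(1+3\delta^2)\,n_K,\label{arch}\\
\Big|2\Re h_\pm\Big(\frac i2\Big)\Big|&\le3,\label{pole}\\
\frac1\pi\sum_{m\ge2}\frac{\Lambda_K(m)}{\sqrt m}\,|\widehat h_\pm(\log m)|
&\le\frac4\pi\Big(\log\Big(1+\frac1\eta\Big)+\frac\delta\eta\Big)n_K.\label{primes}
\end{align}
\end{lemma}

\begin{proof}
As $k$ is even and $\theta$ is odd, Fubini's theorem gives
\[
\frac12\int_\R h_\pm(t)\theta'(t)\,dt=\int_\R k(u)\big(\theta(T+u)\pm\delta\theta'(T+u)\big)\,du .
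\]
By Taylor's theorem and the bound $|\theta''|\le3n_K$,
\begin{align*}
|\theta(T+u)\pm\delta\theta'(T+u)-\theta(T\pm\delta+u)|&\le\tfrac32n_K\delta^2,\\
|\theta(T\pm\delta+u)-\theta(T\pm\delta)-u\theta'(T\pm\delta)|&\le\tfrac32n_Ku^2 .
\end{align*}
Since $k$ has mean $0$ and variance $\delta^2$, the integral is within $3\delta^2n_K$ of $\theta(T\pm\delta)$. As $T\pm\delta>0$, Lemma \ref{gamma} now gives \eqref{arch}.

Next, take $z=i/2$ in \eqref{IE}. From $|\cosh(x+iy)|\ge|\sinh x|$ and $T>\delta$ we get $E\le1/\sinh(\pi/2)<\frac12$. Together with $0\le I\le1$, this proves \eqref{pole}.

Finally, \eqref{h-hat} gives $|\widehat h_\pm(x)|\le4e^{-\delta x}(1/x+\delta)$ for $x>0$. By \eqref{euler}, the left side of \eqref{primes} is therefore at most
\[
\frac{4n_K}\pi\sum_{m\ge2}\frac{\Lambda(m)}{m^{1+\eta}}\Big(\frac1{\log m}+\delta\Big)
=\frac{4n_K}\pi\Big(\log\zeta(1+\eta)-\delta\,\frac{\zeta'}\zeta(1+\eta)\Big),
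\]
where $\zeta$ is the Riemann zeta function. Comparison of sums with integrals gives the well-known bounds $\zeta(1+\eta)\le1+1/\eta$ and
\[
-\zeta'(1+\eta)=\sum_{j\ge1}\log\Big(1+\frac1j\Big)\sum_{m>j}\frac1{m^{1+\eta}}
\le\sum_{j\ge1}\frac1j\cdot\frac1{\eta j^\eta}=\frac{\zeta(1+\eta)}\eta,
\]
and \eqref{primes} follows.
\end{proof}

\section{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main-thm}]
With $C_2$ as in the theorem, Propositions \ref{explicit} and \ref{sandwich} and Lemma \ref{three} yield
\[
M(T-\delta)-C_2n_K-3\le N_K(T)\le M(T+\delta)+C_2n_K+3 .
\]
Write $\LL=\log\big(d_K(T+2)^{n_K}/(2\pi)^{n_K}\big)$. For $0<t\le T+2$, we have
\[
M'(t)=\frac1\pi\log\Big(d_K\Big(\frac t{2\pi}\Big)^{n_K}\Big)\le\frac\LL\pi .
\]
Hence $M(T+\delta)\le M(T)+\delta\LL/\pi$ and $M(T-\delta)\ge M(T)-\delta\LL/\pi$, so that
\[
|N_K(T)-M(T)|\le\frac\delta\pi\LL+C_2n_K+3.\qedhere
\]
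\end{proof}

\begin{proof}[Proof of Corollary \ref{main-coro}]
For $\eta=\frac3{14}$ we have $\delta=\frac57$, and
\[
C_1=\frac5{7\pi}=0.227364\ldots,\qquad
C_2=1+\frac{75}{49}+\frac4\pi\Big(\log\frac{17}3+\frac{10}3\Big)<2.531+1.274\cdot5.069<8.99 .
\]
For $\eta=\frac1{20}$ we have $\delta=\frac{11}{20}$, and
\[
C_1=\frac{11}{20\pi}=0.175070\ldots,\qquad
C_2=1+\frac{363}{400}+\frac4\pi(\log21+11)<1.908+1.274\cdot14.045<19.81 .
\]
The quantity $\LL$ may be negative, but $\LL\ge n_K\log(3/(2\pi))>-n_K$. Rounding $C_1$ up to $0.22737$ or $0.176$, respectively, therefore lowers the right side of \eqref{C-shape} by at most $0.001\,n_K$. Rounding $C_2$ up to $9$ or $20$ more than makes up for this.
\end{proof}

\end{document}
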